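\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\begin{document}
\title[Compact groups and finite rank]
{On compact groups in which every two elements generate a subgroup of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if every two elements of a compact group $G$ generate an abstract subgroup of finite rank, then $G$ is an extension of a nilpotent group by a group of finite exponent. In particular, this describes the locally virtually nilpotent compact groups. We deduce that every compact Engel group is $n$-Engel for some $n$, and we obtain corresponding results on verbal subgroups of profinite groups in which the values of an outer commutator word are covered by countably many subgroups. The proofs use the recent theorem of Peng and Yang that periodic profinite groups have finite exponent.
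\end{abstract}
\maketitle

\section{Introduction}

When a compact group is covered by countably many closed subsets, Baire's theorem says that one of them has an interior point. If the subsets are subgroups, then one of them has finite index, and its properties pass almost unchanged to the whole group. Much less is clear for coverings by sets such as $\{x\mid x^n=1\}$. In a profinite group one then obtains only a law satisfied on certain cosets of an open subgroup, and this need not be a law of the open subgroup itself.

Acciarri and Shumyatsky \cite{AS} used laws on cosets to study profinite groups $G$ in which the values of an outer commutator word $w$ are covered by finitely many subgroups. Here an outer commutator word is one built by taking commutators of words in disjoint sets of variables, starting from single variables. They proved that the verbal subgroup $w(G)$ is locally finite if the covering subgroups are periodic, and has finite rank if the covering subgroups have finite rank. Detomi, Morigi and Shumyatsky extended this to countable coverings \cite{DMS1} and to coverings by cosets \cite{DMS2}.

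Behind these results lies a more basic question. If a finiteness condition holds for each element, or each pair of elements, of a compact group, must it hold with a uniform bound? The best known instance, recalled in \cite{AS}, is whether periodic profinite groups have finite exponent. Such groups are locally finite by the work of Wilson \cite{Wil} and Zelmanov \cite{Z3}, and very recently Peng and Yang answered the question \cite[Theorem 1.1]{PY}.

\begin{theorem}[Peng--Yang]\label{PY}
Every periodic profinite group has finite exponent.
\end{theorem}

Engel groups present a similar picture. Put $[x,{}_0\,y]=x$ and $[x,{}_{n+1}\,y]=[[x,{}_n\,y],y]$. A group is Engel if for all $x,y$ there is $n$ such that $[x,{}_n\,y]=1$, and it is $n$-Engel if the same $n$ serves for all pairs. Wilson and Zelmanov \cite{WZ} proved that profinite Engel groups are locally nilpotent, and Medvedev \cite{Med} extended this to compact groups. Bastos and Shumyatsky \cite{BS} showed that a profinite group in which each element has an Engel power is locally virtually nilpotent. These conclusions concern finitely generated subgroups and give no uniform bound. On the other hand, a residually finite group satisfying an Engel law or a positive law is nilpotent-by-(finite exponent), by the theorems of Burns and Medvedev \cite{BM} and of Burns, Macedo\'nska and Medvedev \cite{BMM}. There the uniform bound is part of the hypothesis.

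In this paper we show that in compact groups no uniform bound needs to be assumed. A group has finite rank if there is $r$ such that each of its finitely generated subgroups is $r$-generated. Compact groups are Hausdorff. In contrast with \cite{AS}, the notation $\langle X\rangle$ and the word ``generated'' refer to abstract generation unless we say otherwise. We write $G^e$ for the \emph{closed} subgroup generated by the $e$th powers in $G$. Sections 2--4 are devoted to the following theorem.

\begin{theorem}\label{main}
For a compact group $G$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every two elements of $G$ generate a subgroup of finite rank.
\item[(ii)] Every finitely generated subgroup of $G$ is virtually nilpotent.
\item[(iii)] There is a positive integer $e$ such that $G^e$ is nilpotent.
\end{enumerate}
\end{theorem}

Thus, by the solution of the restricted Burnside problem \cite{Z2}, condition (i) forces a common bound on the ranks of all $d$-generated subgroups, for each $d$. The theorem applies to every compact group whose $2$-generated subgroups have polynomial growth, and to the groups considered in \cite{BS}. Combined with Chou's theorem \cite{Chou}, it shows that a compact group which is elementary amenable as an abstract group either contains a free semigroup of rank two or is nilpotent-by-(finite exponent).

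In Section 5 we deduce the Engel counterpart of Theorem \ref{PY}.

\begin{theorem}\label{engel}
Every compact Engel group is $n$-Engel for some $n$.
\end{theorem}

In the same section we return to coverings of word values.

\begin{theorem}\label{cover}
Let $w$ be an outer commutator word and $G$ a profinite group whose $w$-values are covered by countably many cosets of closed subgroups $G_1,G_2,\dots$.
\begin{enumerate}
\item[(a)] If every two elements of each $G_i$ generate a subgroup of finite rank, then $w(G)$ is nilpotent-by-(finite exponent).
\item[(b)] If each $G_i$ is Engel, then $w(G)$ has an open subgroup which is $n$-Engel for some $n$.
\end{enumerate}
\end{theorem}

We use Theorem \ref{PY} and do not reprove it. An input of this strength cannot be avoided, since Theorem \ref{main} and local finiteness imply Theorem \ref{PY}. Our work consists in producing periodic quotients from a hypothesis that involves no torsion, and in controlling the corresponding kernels. The key step is Proposition \ref{quasi}, which turns a law on a coset into a polynomial equation for a prescribed element. Linearizing a law on a coset over abelian sections is a familiar device, used for instance in \cite[Section 2]{PY}. The way in which we apply Zelmanov's theorem on Engel Lie algebras is modelled on \cite{BM}. Two stronger statements are not reached here: we do not show that the absence of free semigroups alone implies (iii), nor that an arbitrary law on cosets implies a law.

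We call a compact group satisfying condition (i) an \emph{$\mathcal R$-group}. This property is inherited by closed subgroups and continuous quotients.

\section{The action on abelian sections}

The aim of this section is to show that each element of a profinite $\mathcal R$-group has a power which acts unipotently on all abelian normal sections at once.

Abelian sections are written additively and regarded as left modules under conjugation. We say that $g$ is \emph{quasi-unipotent} on a family $\mathcal A$ of modules if there are positive integers $m,c$ such that $(g^m-1)^cA=0$ for every $A\in\mathcal A$. If we can take $m=1$, then $g$ is \emph{unipotent} on $\mathcal A$. A polynomial in $\mathbb Z[X]$ is primitive if its coefficients generate the unit ideal.

\begin{lemma}\label{mono}
Let $C$ be a compact group in which $\langle g\rangle$ is dense, acting continuously on each member of a family $\mathcal A$ of compact abelian groups. Suppose that for every $y\in C$ there is a primitive polynomial $f$ such that $f(y)A=0$ for all $A\in\mathcal A$. Then $g$ is quasi-unipotent on $\mathcal A$.
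\end{lemma}

\begin{proof}
The elements $y$ for which a given $f$ works form a closed set. By Baire's theorem some primitive $f$ works on a non-empty open set $O$. Let $D=\deg f$ and choose an integer $a$ with $g^a\in O$. Since $C$ is compact, there is $b\geq1$ such that $g^b$ is as close to $1$ as we wish. So we may assume that $g^{a+bj}\in O$ for $j=0,\dots,D$.

Every $A\in\mathcal A$ is now a module over the ring
$$\Lambda=\mathbb Z[X,X^{-1}]\big/\big(f(X^{a+bj})\mid j=0,\dots,D\big),$$
with $X$ acting as $g$. Let $\alpha$ be the image of $X$ under a homomorphism from $\Lambda$ to a field. As $f$ is primitive, it has at most $D$ roots in that field, so two of the elements $\alpha^{a+bj}$ coincide. Hence $\alpha^m=1$, where $m=b\cdot D!$. Therefore $X^m-1$ lies in all prime ideals of $\Lambda$ and is nilpotent.
\end{proof}

\begin{lemma}\label{single}
Let $G$ be an $\mathcal R$-group and $A=M/N$ an abelian section, where $M$ and $N$ are closed subgroups normalized by $g\in G$. Then $g$ is quasi-unipotent on $A$.
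\end{lemma}

\begin{proof}
Let $y$ belong to the closure of $\langle g\rangle$ and let $a\in A$. The $\langle y\rangle$-submodule generated by $a$ is a section of a $2$-generated subgroup of $G$, so it has finite rank. In particular, it does not map onto $\mathbb F_p[X,X^{-1}]$ for any prime $p$. Hence the coefficients of the polynomials $f$ with $f(y)a=0$ generate the unit ideal of $\mathbb Z$. Adding suitable multiples of these polynomials by powers of $X$, we find a primitive one.

Thus $A$ is covered by the closed $y$-invariant subgroups $\ker f(y)$, with $f$ primitive. One of them is open, and $y^n-1$ maps $A$ into it for some $n\geq 1$. So the primitive polynomial $f(X)(X^n-1)$ annihilates $y$ on $A$, and Lemma \ref{mono} applies.
\end{proof}

\begin{lemma}\label{poly}
Every $2$-generated subgroup of an $\mathcal R$-group is virtually polycyclic.
\end{lemma}

\begin{proof}
Let $\Gamma$ be such a subgroup. By the Peter--Weyl theorem and Mal'cev's theorem on linear groups, $\Gamma$ is residually finite. A finitely generated residually finite group of finite rank is virtually soluble \cite{LM}. Let $\Gamma_0$ be a soluble subgroup of finite index in $\Gamma$. Let $D_0\geq D_1\geq\cdots$ be the closed derived series of the closure of $\Gamma_0$, and put $\Gamma_i=\Gamma_0\cap D_i$. This series reaches $1$, so it suffices to show by induction that each $\Gamma_0/\Gamma_i$ is polycyclic.

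If $\Gamma_0/\Gamma_i$ is polycyclic, then it is finitely presented. So $\Gamma_i/\Gamma_{i+1}$ is a finitely generated $\Gamma_0/\Gamma_i$-module. By Lemma \ref{single} each element of $\Gamma_0$ is quasi-unipotent on this module, and hence its powers span a finitely generated additive group of operators. Since a polycyclic group is a product of finitely many cyclic subgroups, $\Gamma_i/\Gamma_{i+1}$ is a finitely generated abelian group.
\end{proof}

In the next lemma $\partial r/\partial s$ and $\partial r/\partial t$ denote the images in $\mathbb Z\Gamma$ of the left Fox derivatives of a word $r(s,t)$.

\begin{lemma}\label{fox}
Let $\Gamma=\langle s,t\mid r_1,\dots,r_k\rangle$ be a virtually polycyclic group, and let $J$ be the two-sided ideal of $\mathbb Z\Gamma$ generated by $\partial r_1/\partial t,\dots,\partial r_k/\partial t$. Then $f(s)\in J$ for some monic polynomial $f\in\mathbb Z[X]$.
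\end{lemma}

\begin{proof}
The ring $\mathbb Z\Gamma$ is left and right Noetherian \cite{Hall}. So $J$ contains a product of finitely many prime ideals, each containing $J$. It is therefore enough to show that $s$ is integral over $\mathbb Z$ in every prime quotient $R$ of $\mathbb Z\Gamma/J$.

The presentation gives an exact sequence of left modules
$$(\mathbb Z\Gamma)^k\longrightarrow(\mathbb Z\Gamma)^2\longrightarrow\mathbb Z\Gamma\longrightarrow\mathbb Z\longrightarrow0.$$
The first map sends the $i$th basis element to $(\partial r_i/\partial s,\partial r_i/\partial t)$, and the second sends $(a,b)$ to $a(s-1)+b(t-1)$. Tensoring with $R$, we obtain a complex
$$R^k\xrightarrow{\ d_2\ }R^2\xrightarrow{\ d_1\ }R$$
with $\ker d_1/\operatorname{im}d_2=\operatorname{Tor}_1^{\mathbb Z\Gamma}(R,\mathbb Z)$. This is a finitely generated abelian group, because the right module $R$ has a resolution by finitely generated free $\mathbb Z\Gamma$-modules. By the definition of $J$ we have $\operatorname{im}d_2\subseteq R\oplus0$. Projecting $\ker d_1$ to the second coordinate, we see that the left ideal
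$$B=\{b\in R\mid b(t-1)\in R(s-1)\}$$
is finitely generated as an abelian group.

Suppose that $B\neq0$. Since $R$ is prime, it acts faithfully on $B$. Hence $R$ embeds in $\operatorname{End}_{\mathbb Z}(B)$, its additive group is finitely generated, and $s$ is integral.

Suppose that $B=0$. Then $a(s-1)+b(t-1)=0$ implies both $b=0$ and $a(s-1)=0$. Applying this repeatedly, we see that the sum $\sum_{i\geq0}R(s-1)(t-1)^i$ is direct. All summands are isomorphic to $R(s-1)$, since right multiplication by $t-1$ is injective. As $R$ is left Noetherian, $R(s-1)=0$ and so $s=1$ in $R$.
\end{proof}

For a profinite group $G$, let $\mathcal A(G)$ be the family of all abelian sections $M/N$, where $N\leq M$ are open normal subgroups of $G$. This family is closed under taking submodules and quotient modules.

\begin{proposition}\label{quasi}
Every element of a profinite $\mathcal R$-group $G$ is quasi-unipotent on $\mathcal A(G)$.
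\end{proposition}

\begin{proof}
By Lemma \ref{mono} it suffices to find, for each $y\in G$, a monic polynomial which annihilates $y$ on all members of $\mathcal A(G)$.

There are countably many finite presentations $\langle s,t\mid r_1,\dots,r_k\rangle$ of virtually polycyclic groups. With each of them associate the closed set
$$\{x\in G\mid r_1(y,x)=\dots=r_k(y,x)=1\}.$$
These sets cover $G$, by Lemma \ref{poly} and the finite presentability of virtually polycyclic groups. Hence one of them contains a coset $Hx_0$ of an open normal subgroup $H$. Let $\Gamma$ be the group given by the corresponding presentation. It acts on the members of $\mathcal A(G)$ through $s\mapsto y$, $t\mapsto x_0$. Let $J$ and $f$ be as in Lemma \ref{fox}.

Take $A=M/N\in\mathcal A(G)$ and put $A_0=(M\cap H)N/N$. For $a\in A_0$ we have in $G/N$
$$1=r_i(y,ax_0)=\Big(\frac{\partial r_i}{\partial t}\,a\Big)\,r_i(y,x_0)=\frac{\partial r_i}{\partial t}\,a.$$
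Thus $J$ annihilates $A_0$, and so $f(y)A_0=0$. Moreover, $H$ centralizes $A/A_0$. With $n=|G:H|$ we obtain $f(y)(y^n-1)A=0$, and the polynomial $f(X)(X^n-1)$ does not depend on $A$.
\end{proof}

\section{Nilpotency of $G^e$ for pronilpotent groups}

In this section we prove that a pronilpotent $\mathcal R$-group satisfies condition (iii). We need Zelmanov's theorem that an $n$-Engel Lie algebra over a field of characteristic zero is nilpotent \cite{Z1}, in the following form.

\begin{lemma}\label{lie}
For every $c\geq 1$ there are positive integers $k=k(c)$ and $d=d(c)$ with the following property. If a group $K$ acts on an abelian group $A$ and $(y-1)^cA=0$ for all $y\in K$, then $d\,[A,{}_k\,K]\leq[A,{}_{k+1}\,K]$.
\end{lemma}

\begin{proof}
Let $U$ be the quotient of the free associative ring with $1$ on $z_1,z_2,\dots$ by the ideal generated by all elements
\begin{equation}\label{sym}
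\sum_{\pi\in S_c}l_{\pi(1)}\cdots l_{\pi(c)},
\end{equation}
where the $l_i$ are Lie polynomials in the generators. Let $L$ be the Lie subalgebra of $U\otimes\mathbb Q$ generated by the $z_i$. Every $l\in L$ satisfies $l^c=0$, and hence $(\operatorname{ad}l)^{2c-1}=0$ on $L$. So the semidirect sum of $L$ and the left regular module $U\otimes\mathbb Q$ is a $3c$-Engel Lie algebra. It is nilpotent by Zelmanov's theorem. Therefore $d\,z_1\cdots z_k=0$ in $U$ for some positive integers $k$ and $d$.

Now put $A_i=[A,{}_i\,K]$ and $W=\bigoplus_{i\geq0}A_i/A_{i+1}$. For $y\in\gamma_j(K)$ the operator $y-1$ induces an endomorphism $\bar y$ of $W$ of degree $j$. These endomorphisms span a Lie ring. Take $y_i\in\gamma_{j_i}(K)$ for $i=1,\dots,c$. For $S\subseteq\{1,\dots,c\}$ let $y_S$ be the product of the $y_i$ with $i\in S$, in increasing order. On $A$ we have
$$\sum_S(-1)^{c-|S|}(y_S-1)^c=0.$$
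Expand the left side in the operators $y_i-1$. Only monomials involving every index survive, and those involving each index exactly once add up to $\sum_\pi(y_{\pi(1)}-1)\cdots(y_{\pi(c)}-1)$. All other surviving monomials have degree greater than $j_1+\dots+j_c$. By multilinearity, \eqref{sym} vanishes on the whole Lie ring spanned by the $\bar y$. Hence $d\,\bar y_1\cdots\bar y_k=0$ for any endomorphisms $\bar y_1,\dots,\bar y_k$ of degree one, which means that $dA_k\leq A_{k+1}$.
\end{proof}

\begin{lemma}\label{class}
Let $K$ be a closed normal subgroup of a pro-$p$ group $G$. If $[A,{}_k\,K]=0$ for all $A\in\mathcal A(G)$, then $K$ is nilpotent of class at most $2k$.
\end{lemma}

\begin{proof}
We may assume that $G$ is finite. Taking $A=\gamma_{k+1}(K)/\gamma_{2k+2}(K)$, we get $\gamma_{2k+1}(K)=\gamma_{2k+2}(K)$, and so this subgroup is trivial.
\end{proof}

\begin{proposition}\label{prop}
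If $G$ is a pro-$p$ $\mathcal R$-group, then $G^e$ is nilpotent for some $e$.
\end{proposition}

\begin{proof}
Write $\mathcal A=\mathcal A(G)$. For $b\geq1$ consider the closed normal subgroup
$$K_b=\{g\in G\mid (g-1)A\leq p^bA\ \text{ for all }A\in\mathcal A\}.$$
Let $g\in G$, and let $(g^m-1)^c$ annihilate $\mathcal A$, as in Proposition \ref{quasi}. The element $X$ is a unit of the finite ring $(\mathbb Z/p^b\mathbb Z)[X]/((X^m-1)^c)$, so some positive power of $g$ lies in $K_b$. By Theorem \ref{PY}, each $G/K_b$ has finite exponent.

\emph{Step 1. Every $g\in K_2$ is unipotent on $\mathcal A$.}
Since $G$ is a pro-$p$ group, we may replace $m$ by its $p$-part. So $(g^{p^a}-1)^c$ annihilates $\mathcal A$ for some $a\geq 0$. Put $\theta=g-1$ and write $g^{p^a}-1=\theta\Phi$, where
$$\Phi=\sum_{j=1}^{p^a}\binom{p^a}{j}\theta^{j-1}.$$
For $M\in\mathcal A$ we have $\theta^{j-1}M\leq p^{2(j-1)}M$. Also $\binom{p^a}{j}$ has $p$-adic valuation $a-v_p(j)\geq a-(j-1)$. Hence $(\Phi-p^a)M\leq p^{a+1}M$, and therefore
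\begin{equation}\label{phi}
(\Phi^c-p^{ac})M\leq p^{ac+1}M.
\end{equation}
Given $A\in\mathcal A$, let $M$ be the $G$-submodule generated by $\theta^cA$. Since $\Phi^c$ annihilates $\theta^cA$, it follows from \eqref{phi} that $p^{ac}\theta^cA\leq p^{ac+1}M$. Thus $p^{ac}M=p^{ac+1}M$, and so $p^{ac}M=0$. Finally,
$$\theta^{ac+c}A\leq\theta^{ac}M\leq p^{ac}M=0.$$

\emph{Step 2. There are an open normal subgroup $U$ of $G$ and an integer $c_1$ such that $(h-1)^{c_1}$ annihilates $\mathcal A$ for all $h\in H=K_2\cap U$.}
By Step 1 and Baire's theorem there are $c\geq1$, $x\in K_2$ and an open normal subgroup $U$ such that $(y-1)^c$ annihilates $\mathcal A$ for all $y\in xH$, where $H=K_2\cap U$. Put $q=|G:U|$. Fix $h\in H$ and $A\in\mathcal A$. On $A$ we have $x^s=\sum_{i<c}\binom si(x-1)^i$ for every integer $s\geq0$. Therefore
$$F(s)=(x^sh-1)^c$$
is a combination of fixed endomorphisms of $A$ whose coefficients are integer-valued polynomials in $s$ of degree at most $D=c^2$. Moreover $F(1+qj)=0$ for all $j\geq0$, because $x^{1+qj}h\in xH$.

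By Lagrange interpolation there are integers $u\geq1$ and $\lambda_0,\dots,\lambda_D$, depending only on $q$ and $D$, such that
$$uP(0)=\sum_{j=0}^D\lambda_jP(1+qj)$$
for every rational polynomial $P$ of degree at most $D$. Hence $uF(0)=0$, that is, $u(h-1)^cA=0$. Since $h\in K_2$ and $A$ is a $p$-group, $(h-1)^uA\leq p^uA\leq uA$. So we can take $c_1=c+u$.

\emph{Step 3.}
Let $k=k(c_1)$ and $d=d(c_1)$ be as in Lemma \ref{lie}. Choose $b$ such that $p^{b-1}$ is the $p$-part of $d$, and put $K=H\cap K_b$. For $A\in\mathcal A$ the module $B=[A,{}_k\,K]$ belongs to $\mathcal A$. Lemma \ref{lie} and the definition of $K_b$ give
$$p^{b-1}B\leq[B,K]\leq p^bB.$$
It follows that $p^{b-1}B=0$, and then $[B,K]=0$. By Lemma \ref{class} the subgroup $K$ is nilpotent. The quotient $G/K$ embeds in $G/U\times G/K_2\times G/K_b$, so it has finite exponent. The proposition follows.
\end{proof}

\begin{proposition}\label{pronil}
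If $G$ is a pronilpotent $\mathcal R$-group, then $G^e$ is nilpotent for some $e$.
\end{proposition}

\begin{proof}
Write $G$ as the Cartesian product of its Sylow subgroups $G_p$. Each member of $\mathcal A(G_p)$ can be regarded as a member of $\mathcal A(G)$ on which the other Sylow subgroups act trivially. By Proposition \ref{quasi} and Baire's theorem there are $m,c\geq 1$ and a coset $xH$ of an open normal subgroup such that $(y^m-1)^c$ annihilates $\mathcal A(G)$ for all $y\in xH$. Let $k=k(c)$ and $d=d(c)$.

Suppose that $p$ does not divide $md\,|G:H|$. Then every element of $G_p$ is the $p$-component of $y^m$ for some $y\in xH$. Hence $(z-1)^c$ annihilates $\mathcal A(G_p)$ for all $z\in G_p$. By Lemma \ref{lie}, for $A\in\mathcal A(G_p)$ we have $[A,{}_k\,G_p]=[A,{}_{k+1}\,G_p]$, and so this module is zero. By Lemma \ref{class}, $G_p$ is nilpotent of class at most $2k$.

Only finitely many primes remain, and we apply Proposition \ref{prop} to each of them.
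\end{proof}

\section{Bounding the exponent of $G/F(G)$}

We now complete the proof of Theorem \ref{main}. The largest closed normal pronilpotent subgroup of a profinite group $G$ is denoted by $F(G)$. The results on non-abelian sections below depend on the classification of finite simple groups.

The nonsoluble length of a finite group is the least number of nonsoluble factors in a normal series each of whose factors is soluble or a direct product of non-abelian simple groups. Khukhro and Shumyatsky \cite{KS} proved that it is bounded among finite groups whose Sylow $2$-subgroups lie in a fixed product of soluble varieties and varieties of finite exponent. If the nonsoluble lengths of the finite continuous quotients of a profinite group are bounded, then the group has a finite series of closed normal subgroups in which each factor is prosoluble or a Cartesian product of non-abelian finite simple groups \cite[Lemmas 2 and 3]{Wil}.

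\begin{lemma}\label{nonab}
Let $G$ be a profinite $\mathcal R$-group and $g\in G$. Then some positive power of $g$ centralizes all non-abelian chief factors of all finite continuous quotients of $G$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop}, a Sylow $2$-subgroup of $G$ is nilpotent-by-(finite exponent). So $G$ has a finite series as described above. By the Jordan--H\"older theorem it suffices to show that $g$ induces an automorphism of finite order on each factor $T=\prod_iS_i$ of this series, where the $S_i$ are non-abelian finite simple groups.

We use the following consequence of Lemma \ref{poly}. Given a $2$-generated subgroup of $G$, there is a bound on the orders of those of its finite sections which have no nontrivial soluble normal subgroup.

Every finite simple group is $2$-generated. Hence there are $u,v\in T$ such that $\langle u,v\rangle$ projects onto every $S_i$. It follows that the orders of the $S_i$ are bounded.

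The element $g$ permutes the $S_i$ with finite orbits. For an orbit $O$ let $T_O$ be the product of its members. Suppose that $O=\{S_1,\dots,S_l\}$, where $l\geq3$ and $S_j^g=S_{j+1}$ with indices modulo $l$. Choose $a,b$ generating $S_1$ and put $x_O=ab^g\in S_1S_2$. Then $x_O^{g^{-1}}=a^{g^{-1}}b\in S_lS_1$, and
$$[x_O,x_O^{g^{-1}}]=[a,b]\neq1.$$
The elements $x_O$ and $x_O^{g^{-1}}$ act on $S_1$ as $a$ and $b$. So the subgroup which they generate contains $S_1$, and the conjugates of $x_O$ under $\langle g\rangle$ generate $T_O$.

Let $x\in G$ map to an element of $T$ whose component in $T_O$ is $x_O$ for each orbit of length at least $3$. All these groups $T_O$ are sections of $\langle g,x\rangle$, so their orders are bounded. Thus the orders of all the $T_O$ are bounded, and a fixed power of $g$ centralizes each of them.
\end{proof}

\begin{proposition}\label{profin}
If $G$ is a profinite $\mathcal R$-group, then $G/F(G)$ has finite exponent and $G^e$ is nilpotent for some $e$.
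\end{proposition}

\begin{proof}
Let $g\in G$. By Proposition \ref{quasi} and Lemma \ref{nonab}, some positive power $y$ of $g$ is unipotent on $\mathcal A(G)$ and centralizes all non-abelian chief factors of the finite continuous quotients of $G$.

Consider such a quotient $Q$, and let $S$ be the intersection of the centralizers of its non-abelian chief factors. Then $S$ is a soluble normal subgroup containing the image of $y$. Since $y$ is unipotent on each factor of the derived series of $S$, for every $x\in Q$ we have $[x,{}_n\,y]=1$ in $Q$ when $n$ is large. By Baer's theorem the left Engel elements of a finite group lie in its Fitting subgroup \cite[12.3.7]{Rob}. Therefore the closed normal closure of $y$ in $G$ is pronilpotent, that is, $y\in F(G)$.

We have shown that $G/F(G)$ is periodic. By Theorem \ref{PY} it has finite exponent, say $e_1$. By Proposition \ref{pronil}, $F(G)^{e_2}$ is nilpotent for some $e_2$. It contains $G^{e_1e_2}$.
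\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (iii) holds, then $G/G^e$ is a periodic compact group, hence locally finite \cite{Z3}. This gives (ii). Clearly (ii) implies (i).

Assume (i), and let $G_0$ be the identity component of $G$. We use standard facts on compact groups, for which see \cite{HM}. Every compact connected Lie group has a dense $2$-generated subgroup. By Lemma \ref{poly} the Lie quotients of $G_0$ are therefore virtually soluble, and so they are tori. Thus $G_0$ is abelian.

Let $g\in G$. By Lemma \ref{single}, $(g^m-1)^cG_0=0$ for some $m,c$. If $G/N$ is a Lie quotient of $G$, then $g$ induces an automorphism of finite order on the torus $G_0N/N$. A unipotent automorphism of finite order of a torus is trivial, so $g^m$ centralizes $G_0N/N$. As the subgroups $N$ intersect trivially, $g^m$ centralizes $G_0$.

Hence the profinite group $G/C_G(G_0)$ is periodic, and it has finite exponent by Theorem \ref{PY}. Applying Proposition \ref{profin} to $G/G_0$, we can choose $e$ such that $G^e$ centralizes $G_0$ and $G^eG_0/G_0$ is nilpotent. Then $G^e$ is nilpotent, as required.
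\end{proof}

\section{Engel groups and verbal subgroups}

It remains to prove Theorems \ref{engel} and \ref{cover}.

\begin{proof}[Proof of Theorem \ref{engel}]
Let $G$ be a compact Engel group. It is locally nilpotent \cite{Med}. By Theorem \ref{main} there is $e$ such that $N=G^e$ is nilpotent, say of class $c$. By \cite{Z2} the $2$-generated subgroups of $G/N$, being nilpotent of exponent dividing $e$, have bounded order. So $G/N$ is $n_1$-Engel for some $n_1$.

Let $N_i$ be the closure of $\gamma_i(N)$ and put $A=N_1/N_2$. Fix $g\in G$. The closed subgroups $\ker(g-1)^j$ form an ascending chain covering $A$. One of them is open, and so $(g-1)^jA=0$ for some $j$. Since $g^e$ acts trivially on $A$, we have $e(g-1)A\leq(g-1)^2A$. It follows that $e^j(g-1)A=0$, that is, $g$ centralizes $e^jA$.

Thus the closed subgroups $C_G(e^jA)$ form an ascending chain covering $G$. Again one of them is open, and so the chain reaches $G$. Let $q$ be a power of $e$ such that $G$ centralizes $qA$. For any $g\in G$, the subring of $\operatorname{End}(A/qA)$ generated by $g$ has at most $q^e$ elements, and $g-1$ is nilpotent in it. Hence
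$$(g-1)^tA=0\qquad\text{for all }g\in G,\ \text{ where }t=q^e+1.$$

The commutator map induces a $G$-homomorphism from the $i$th tensor power of $A$ onto a dense subgroup of $N_i/N_{i+1}$. Therefore $(g-1)^{it}$ annihilates $N_i/N_{i+1}$. We conclude that $G$ is $n$-Engel with $n=n_1+t(1+2+\dots+c)$.
\end{proof}

For the last proof we use the main theorem of \cite{DMS2}. Let $\mathcal C$ be a class of groups closed under taking subgroups and quotients, and such that in any group a product of finitely many normal $\mathcal C$-subgroups belongs to $\mathcal C$. If the values of an outer commutator word $w$ in a profinite group $G$ are covered by countably many cosets of $\mathcal C$-subgroups, then $w(G)$ is virtually-$\mathcal C$.

\begin{proof}[Proof of Theorem \ref{cover}]
(a) Let $\mathcal C$ be the class of nilpotent-by-(finite exponent) groups. It is closed under taking subgroups and quotients. Let $M_1$ and $M_2$ be normal $\mathcal C$-subgroups of a group. For a suitable $e$, the $e$th powers of the elements of $M_i$ generate a nilpotent normal subgroup $N_i$. Then $N_1N_2$ is nilpotent by Fitting's theorem, and $M_1M_2/N_1N_2$ has exponent dividing $e^2$. So $\mathcal C$ has the required properties. By Theorem \ref{main} each $G_i$ belongs to $\mathcal C$. Hence $w(G)$ is virtually-$\mathcal C$, and therefore belongs to $\mathcal C$.

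(b) By the Hirsch--Plotkin theorem, the class of locally nilpotent groups also has the required properties, and it contains each $G_i$ by \cite{WZ}. So $w(G)$ has an open locally nilpotent subgroup. This subgroup is $n$-Engel for some $n$ by Theorem \ref{engel}.
\end{proof}

\end{document}
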